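\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\PGL}{\textup{PGL}}
\newcommand{\Pic}{\textup{Pic}}
\newcommand{\Cr}{\textup{Cr}}
\newcommand{\Aut}{\textup{Aut}}

\begin{document}
\title[Prime orders and pencils of conics]{On prime orders in the plane
Cremona group and pencils of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dolgachev and Iskovskikh that a
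prime $\ell$, different from the characteristic of a field $k$, is the order
of a plane Cremona transformation over $k$ exactly when it is the order of a
rational point of a 2-dimensional $k$-torus. The proof shows that a
transformation of order $\ell\ge 11$ preserves a pencil of conics with at most
three Galois conjugates. Its only geometric input is the textbook theory of
surfaces over an algebraically closed field.
\end{abstract}

\maketitle

\section{Introduction}
Over an algebraically closed field $k$, every prime $\ell$ other than the
characteristic is the order of an element of the plane Cremona group
$\Cr_2(k)=\Aut_k\,k(x,y)$. J.-P. Serre asked which primes occur over other
fields, and in particular whether a prime $\ell\ge 11$ occurs over $\bbQ$
(\cite{Serre07}, \S 6.9). I. Dolgachev and V. Iskovskikh answered the question
in \cite{DI}. The purpose of this note is to give a simpler proof of their main
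theorem, in the following form.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $p\ge 0$, let $\ell\ne p$ be a prime, and
let $\zeta\in\bar k$ be a primitive $\ell$-th root of unity. These three
conditions are equivalent:
\begin{itemize}
\item[(i)] $\Cr_2(k)$ has an element of order $\ell$;
\item[(ii)] some 2-dimensional $k$-torus has a $k$-point of order $\ell$;
\item[(iii)] the degree $t=[k(\zeta):k]$ is $1,2,3,4$ or $6$.
\end{itemize}
\end{theorem}

For $k$ perfect and $\ell>5$, the equivalence of (i) and (ii) is Theorem 1 of
\cite{DI}. The equivalence of (ii) and (iii) is due to Serre \cite{Serre07},
and the version for all fields is in \cite{Serre09}, Corollary 2.2. The
substance of the theorem is that (i) implies (iii) for $\ell\ge 11$. We deduce
this from a geometric statement, whose terms are defined in Section
\ref{models}.

\begin{theorem}\label{three}
Let $\sigma\in\Cr_2(k)$ have prime order $\ell\ge 11$, $\ell\ne p$, and put
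$G=\langle\sigma\rangle\times\Aut(\bar k/k)$. Then some $G$-invariant model of
$\bar k(x,y)$ has a conic class whose $G$-orbit has $n\le 3$ elements.
\end{theorem}

A Galois automorphism that fixes this class must send $\zeta$ to
$\zeta^{\pm1}$. Hence $t$ divides $2n$, and the list in (iii) appears as the
list of divisors of $2$, $4$ and $6$.

The proof in \cite{DI} starts from the equivariant minimal model theorem over
$k$, derived from Mori's theory \cite{Mori}. It then examines conic bundles and
Del Pezzo surfaces degree by degree, using elementary links, a criterion of
$k$-rationality, and the Weyl groups of types $E_7$ and $E_8$. The closest
earlier argument, and the shortest that we know, is Serre's
(\cite{Serre09}, \S 4; for $\ell>7$ see also the proof of Theorem 5.4 there).
It needs neither links nor the rationality criterion. It still quotes the
minimal model theorem, the structure of the automorphism groups of Del Pezzo
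surfaces, and results of \cite{Serre07} on finite subgroups of reductive
groups. For the converse, both papers use Voskresenski\u{\i}'s theorem that all
2-dimensional tori are rational (\cite{Vos}, \S 4.9).

None of these results is assumed here. A short induction (Lemma \ref{adjoint})
takes the place of Mori's theory. One application of the Hodge index theorem
(Lemma \ref{count}) takes the place of the study of $k$-forms of Del Pezzo
surfaces and of their automorphism groups. This count, and the passage through
Theorem \ref{three}, are what we believe to be new. The idea of working on an
invariant model that cannot be contracted goes back to Manin and Iskovskikh
\cite{Manin}, \cite{Isk}, and other borrowed arguments are credited where they
occur. We do not treat the separate result of \cite{DI} on conjugacy of
elements of order $7$.

\section{Invariant models}\label{models}
In this section a surface is a smooth projective rational surface over
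$\bar k$, and a curve is irreducible. We use the basic theory of surfaces as in
\cite{Ha}, Chapter V, and \cite{Ba}: blowing up and down, elimination of
indeterminacy, and the following facts, valid in every characteristic.

\begin{itemize}
\item[(A)] A surface $X\not\cong\bbP^2$ has a birational morphism onto a ruled
surface $\bfF_e$, $e\ge 0$ (\cite{Ba}, Chapter 12). For every surface,
$H^1(X,\mathcal O_X)=0$, the group $\Pic(X)$ is free of finite rank $\rho(X)$,
and $K_X^2=10-\rho(X)$.
\item[(B)] (Adjunction.) A curve $C$ with $C^2<0$ is a $(-1)$-curve or
satisfies $K_X\cdot C\ge 0$.
\item[(C)] (Hodge index theorem.) If $A^2>0$, then $A^2B^2\le (A\cdot B)^2$ for
every class $B$. Two nonzero orthogonal classes with nonnegative squares are
proportional and have square $0$.
\end{itemize}
A class is \emph{nef} if it has nonnegative degree on every curve. Such a class
has nonnegative square.

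Fix $\sigma\in\Cr_2(k)$ of order $\ell$ and put $\Gamma=\Aut(\bar k/k)$. The
group $G=\langle\sigma\rangle\times\Gamma$ acts on $L=\bar k(x,y)$. A
\emph{model} is a surface with function field $L$. We regard it as a set of
local subrings of $L$, so that $G$ permutes the models. On an \emph{invariant}
model $X$, the group $G$ acts by automorphisms of the scheme $X$, semilinear
over $\bar k$. They preserve $K_X$, ampleness and intersection numbers.

\begin{lemma}\label{exist}
Invariant models exist, and each of them has an invariant ample class.
\end{lemma}

\begin{proof}
A projective embedding of a model is given by finitely many elements of $L$,
and these are fixed by a subgroup of finite index in $G$. Thus any model has a
finite orbit $Y_1,\ldots,Y_m$. Likewise, a very ample class on an invariant
model has a finite orbit, whose sum is ample and invariant.

Resolve the map $Y_1\dashrightarrow\prod Y_i$ by successively blowing up points
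of indeterminacy, and call the result $X$. If a model $Z$ dominates all the
$Y_i$, then $Z\to Y_1$ factors through each of these blow-ups in turn
(\cite{Ha}, V.5.3). So $X$ is the least model dominating all the $Y_i$, and
therefore it is invariant.
\end{proof}

A \emph{conic class} on a model $X$ is the class $F$ of a smooth rational curve
$C$ with $C^2=0$. It is nef, and $K_X\cdot F=-2$. Since
$H^1(X,\mathcal O_X)=0$, the sequence
$$0\to\mathcal O_X\to\mathcal O_X(C)\to\mathcal O_C\to 0$$
shows that $|F|$ is a pencil without base points. The resulting flat morphism
$X\to\bbP^1$ has $C$ as a fibre. Hence its generic fibre and almost all closed
fibres are \emph{conics}, that is, smooth projective geometrically connected
curves of genus $0$. In particular, a conic class pulls back to a conic class
under a blow-up. We write $M_F\subset L$ for the function field of the base.
It is generated by the ratios of sections of $F$. So if $X$ is invariant, an
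element of $G$ that fixes $F$ preserves $M_F$.

The next lemma is a known consequence of Mori's cone theorem (compare the
treatment of the nef threshold in \cite{Reid}, and \cite{Harb}, Lemma III.9).
For rational surfaces it can be proved directly. No group is involved.

\begin{lemma}\label{adjoint}
Let $H$ be a nef class on a surface $X$ with $\rho(X)\ge 3$, and let $r$ be the
least value of $H\cdot E$ over all $(-1)$-curves $E$. Then $D=H+rK_X$ is nef.
\end{lemma}

\begin{proof}
We use induction on $\rho(X)$. By (A) there are $(-1)$-curves, so $r$ is a
nonnegative integer. By (B), $D$ has nonnegative degree on every curve of
negative square. Let $\pi:X\to Y$ contract a $(-1)$-curve $E$ with
$H\cdot E=r$ to a point $q$. The class $H'=\pi_*H$ is nef. As $D\cdot E=0$,
$$D=\pi^*D',\qquad D'=H'+rK_Y,$$
and it suffices to show that $D'$ is nef. We know that $D'\cdot C\ge 0$ for a
curve $C\subset Y$ whenever
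\begin{equation}\label{good}
C^2<0,\qquad\text{or}\qquad C^2=0\ \text{ and }\ q\in C,
\end{equation}
because the strict transform of such a curve has negative square.

If $\rho(Y)=2$, then $Y\cong\bfF_e$. Its cone of curves is spanned by a fibre
and a section of square $-e$, and both can be chosen to satisfy \eqref{good}.
If $\rho(Y)\ge 3$, let $r'$ be the least degree of $H'$ on a $(-1)$-curve.
These curves satisfy \eqref{good}, so $r\le r'$. Thus $D'$ lies on the segment
joining $H'$ to $H'+r'K_Y$, and the latter class is nef by induction.
\end{proof}

This gives the part of the Manin--Iskovskikh theorem that we need. The use of
(C) on the orbit of a $(-1)$-curve is standard; see \cite{DI}, \S 2.

\begin{proposition}\label{dichotomy}
Let $X$ be an invariant model with the least possible Picard number, and
suppose that $\rho(X)\ge 3$. Then $-K_X$ is ample or $X$ has an invariant conic
class.
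\end{proposition}

\begin{proof}
Apply Lemma \ref{adjoint} to an invariant ample class $H$. We get an invariant
nef class $D=H+rK_X$ with $r>0$, and a $(-1)$-curve $E$ with $D\cdot E=0$. If
$D=0$, then $-K_X$ is ample. Suppose that $D\ne 0$.

If the curves in the orbit of $E$ were pairwise disjoint, they would be
independent in $\Pic(X)$, hence finite in number, and contracting them would
give a smaller invariant model. So $E$ meets a curve $E'\ne E$ of its orbit.
The class $F=E+E'$ satisfies
$$F^2=2(E\cdot E'-1)\ge 0,\qquad D\cdot F=0.$$
By (C), $F$ is a multiple of $D$, hence invariant, and $E\cdot E'=1$. The
contraction of $E'$ takes $E$ to a smooth rational curve of square $0$, whose
pull-back is $F$. So $F$ is a conic class.
\end{proof}

\section{Elements of prime order acting on conics and tori}
The following lemma is a form of the classical restriction on elements of
finite order in $\PGL_2$ (compare \cite{Serre09}, \S 4.3 and Lemma 5.2).

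\begin{lemma}\label{trace}
Let $N$ be the function field of a conic over a field $M\supseteq\bar k$, and
let $s$ be an $M$-automorphism of $N$ of order $\ell$. If an automorphism
$\gamma$ of the field $N$ commutes with $s$ and $\gamma(M)=M$, then
$\gamma(\zeta)=\zeta^{\pm1}$.
\end{lemma}

\begin{proof}
Let $V$ be the 3-dimensional $M$-space of regular vector fields on the conic,
viewed as derivations of $N$. By conjugation, $s$ acts on $V$ linearly and
$\gamma$ acts semilinearly. Since they commute, $\gamma$ fixes the trace of
$s$. Over $\bar M$ there is a coordinate $z$ with $s(z)=\xi z$, where $\xi$ is
a primitive $\ell$-th root of unity. The basis
$\partial_z,z\partial_z,z^2\partial_z$ shows that the trace is
$\xi^{-1}+1+\xi$. Hence $\gamma(\xi)=\xi^{\pm1}$, and $\zeta$ is a power of
$\xi$.
\end{proof}

Next we reprove Serre's criterion for tori, using examples whose rationality
can be checked by hand. The parametrization by a quadric for $t=6$ is due to
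Rubin and Silverberg \cite{RS}, who work over finite fields. Note that $\Gamma$
maps onto $\Gal(k(\zeta)/k)$, a cyclic subgroup of order $t$ in $\bbF_\ell^*$.

\begin{proposition}\label{tori}
If a 2-dimensional $k$-torus has a $k$-point of order $\ell$, then
$t\in\{1,2,3,4,6\}$. Conversely, for these values of $t$ there is such a torus
which is $k$-birational to $\bbP^2_k$.
\end{proposition}

\begin{proof}
Let $a\in T(k)$ have order $\ell$, and choose a character $\chi$ of
$T_{\bar k}$ with $\chi(a)=\zeta$. Let $\gamma\in\Gamma$ induce a generator of
$\Gal(k(\zeta)/k)$. It acts on the characters by an element of finite order $m$
in $\GL_2(\bbZ)$, so $m\in\{1,2,3,4,6\}$. Now $\gamma^m$ fixes $\chi$ and $a$,
hence $\zeta$. Thus $t$ divides $m$, which proves the first assertion.

For $d\mid t$, let $k_d$ be the subfield of $k(\zeta)$ of degree $d$ over $k$.
We write $R$ for Weil restriction. If $t\le 3$, let $A$ be the algebra
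$k_t\times k^{3-t}$. The torus $R_{A/k}(\bbG_m)/\bbG_m$ is open in
$\bbP(A)=\bbP^2_k$, and the class of $(\zeta,1,\ldots,1)$ has order $\ell$.

Let $t=4$ or $6$, and let $u\mapsto u'$ be the involution of $k_t/k_{t/2}$, so
that $\zeta'=\zeta^{-1}$. The equation $uu'=1$ defines a torus
$S\subset R_{k_t/k}(\bbG_m)$ of dimension $t/2$, and $\zeta\in S(k)$. For
$\theta\in k_t\setminus k_{t/2}$, the formulas
$$u=\frac{z+\theta}{z+\theta'},\qquad z=\frac{\theta-\theta'u}{u-1}$$
identify a neighbourhood of $\zeta$ in $S$ with an open subset of the affine
space $R_{k_{t/2}/k}(\bbA^1)$. For $t=4$ we take $T=S$.

For $t=6$, choose $\theta\in k_2\setminus k$, and let $T\subset S$ be the
kernel of the norm from $k_6$ to $k_2$. It contains $\zeta$, since $1$ is the
only $\ell$-th root of unity in $k_2$. The three $k_2$-embeddings of $k_6$ in
$\bar k$ give coordinates $u_i$ on $S_{\bar k}\cong\bbG_m^3$ and $z_i$ on the
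affine space. The equation of $T$ is $u_1u_2u_3=1$, so $T$ is a 2-dimensional
torus. In terms of the $z_i$ the equation reads
$\prod(z_i+\theta)=\prod(z_i+\theta')$, or
$$z_1z_2+z_1z_3+z_2z_3+(\theta+\theta')(z_1+z_2+z_3)
+\theta^2+\theta\theta'+\theta'^2=0.$$
This is a quadric defined over $k$, geometrically integral because its leading
form is irreducible. The point $\zeta$ gives a smooth $k$-point on it, and
projection from that point is a birational map onto $\bbP^2_k$.
\end{proof}

\section{Surfaces of small Picard number}
We first combine two familiar observations, Minkowski's on integer matrices of
prime order and the rigidity of four points in the plane.

\begin{proposition}\label{dp}
If $\ell\ge 11$ and $X$ is an invariant model with $-K_X$ ample, then
$\rho(X)\le 4$.
\end{proposition}

\begin{proof}
Since $K_X^2>0$, we have $\rho(X)\le 9<\ell-1$. An integer matrix of order
$\ell$ has size at least $\ell-1$, because the $\ell$-th cyclotomic polynomial
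is irreducible over $\bbQ$. So $\sigma$ acts trivially on $\Pic(X)$, and
therefore preserves every curve of negative square.

Suppose that $\rho(X)\ge 5$. By (B), no curve on $X$ has square $\le -2$. Thus
$e\le 1$ in (A). Both $\bfF_1$ and a one-point blow-up of $\bfF_0$ dominate
$\bbP^2$, so $X$ is a blow-up of $\bbP^2$ in at least four points. None of them
is infinitely near another and no three are collinear, again because no curve
has square $\le -2$. Then $\sigma$ descends to a projective transformation
fixing four points in general position. This forces $\sigma=1$, a
contradiction.
\end{proof}

\begin{lemma}\label{count}
A model $X$ with $2\le\rho(X)\le 4$ has at least one and at most three conic
classes.
\end{lemma}

\begin{proof}
By (A), the fibre class of some $\bfF_e$ pulls back to a conic class on $X$.
Distinct conic classes are not proportional, as they have the same degree $-2$
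against $K_X$. By (C), their intersection number is at least $1$. If $B$ were
the sum of four distinct conic classes, we would have $B^2\ge 12$ and
$K_X\cdot B=-8$. Since $K_X^2\ge 6$, (C) would give
\[72\le K_X^2\,B^2\le (K_X\cdot B)^2=64.\qedhere\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{three}]
Take an invariant model $X$ with the least Picard number (Lemma \ref{exist}).
If $\rho(X)\ge 5$, then $X$ has an invariant conic class by Propositions
\ref{dichotomy} and \ref{dp}. If $2\le\rho(X)\le 4$, apply Lemma \ref{count}.
If $\rho(X)=1$, then $X\cong\bbP^2$ and $\sigma$ is diagonalizable, so it has
one or three isolated fixed points. They are permuted by $G$, because $\sigma$
is central. Blowing them up gives an invariant model of Picard number $2$ or
$4$, and Lemma \ref{count} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
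By Proposition \ref{tori}, conditions (ii) and (iii) are equivalent and provide
a $k$-rational 2-dimensional torus with a $k$-point of order $\ell$.
Translation by this point gives (i).

Conversely, let $\sigma\in\Cr_2(k)$ have order $\ell$. If $\ell\le 7$, then
(iii) holds because $t$ divides $\ell-1$. If $\ell\ge 11$, Theorem \ref{three}
gives a conic class $F$ with an orbit of $n\le 3$ elements. As $\ell>3$, the
element $\sigma$ acts trivially on this orbit. So the stabilizer $\Gamma_F$ of
$F$ in $\Gamma$ has index $n$, and both $\sigma$ and $\Gamma_F$ preserve the
tower
$$\bar k\subset M_F\subset L,$$
in which each step is the function field of a conic. If $\sigma$ acts
nontrivially on $M_F$, apply Lemma \ref{trace} to the first step. Otherwise
apply it to the second. Either way, $\gamma(\zeta)=\zeta^{\pm1}$ for all
$\gamma\in\Gamma_F$. The image of $\Gamma_F$ in $\Gal(k(\zeta)/k)$ thus has
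order dividing $2$ and index dividing $n$. Therefore $t$ divides $2n$, which
proves (iii).
\end{proof}

Since $t=\ell-1$ for $k=\bbQ$, we recover the answer to Serre's question.

\begin{corollary}[\cite{DI}]
The prime orders of elements of $\Cr_2(\bbQ)$ are $2,3,5$ and $7$.
\end{corollary}

\begin{remark}
The bound in Theorem \ref{three} is sharp. For $k=\bbF_3$ and $\ell=13$ we have
$t=3$. An element of order $13$ exists by Theorem \ref{main}, and the relation
$t\mid 2n$ forces $n=3$.
\end{remark}

\end{document}
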